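\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cups}{\cup\dots\cup}
\DeclareMathOperator{\rk}{rank}

\title{Rainbow circuits and cuts with few colors in binary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erczi and Schwarcz proved that a binary matroid of rank $r$ colored with exactly $r$ colors has a rainbow circuit or a monochromatic cut. We extend this theorem to every smaller number of colors: with $r-t$ colors, there is a rainbow circuit or a cut with at most $f(t)$ colors, where $f(t)$ depends only on $t$ and $f(0)=1$. More strongly, if there is no rainbow circuit, then the color classes can be ordered so that the first $j$ of them have rank at most $j+w(t)$ for every $j$. We also determine exactly how large the ranks of the individual classes can be: the $j$th smallest is at most $\min\{r,2t+j\}$, and these bounds are attained simultaneously. Over every other field, the statements fail already for $t=0$.

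Finally, we construct $n$-element binary matroids that are covered by two bases, but in which every coloring without rainbow circuits uses some color $n^{1-o(1)}$ times.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let the ground set of a matroid $M$ of rank $r$ be partitioned into non-empty color classes $S_1,\dots,S_k$. A set is \textbf{rainbow} if its elements have distinct colors, and the coloring is \textbf{rainbow circuit-free} if every rainbow set is independent. Such a coloring is the same thing as a reduction of $M$ to a partition matroid, and it satisfies $k\le r$. We call $t=r-k$ the \textbf{deficiency} of the coloring. It is the rank that is lost in the reduction.

The basic examples with deficiency zero are the \textbf{standard} colorings. These are the rainbow circuit-free colorings with $r$ colors whose classes can be ordered so that $S_1\cups S_j$ has rank $j$ for every $j$. The last class of a standard coloring is a cut, and the first one has rank one. In binary matroids there are no other examples with deficiency zero. In this paper we show that this structure survives, up to an error depending only on $t$, when $t$ colors are missing.

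\paragraph{\it Previous work}

Hoffman et al.~\cite{hoffman} showed that a connected $n$-vertex graph whose edges are colored with $n-1$ colors has a rainbow cycle or a monochromatic edge cut. B\'erczi and Schwarcz~\cite{bs} proved that a binary matroid of rank $r$ colored with exactly $r$ colors has a rainbow circuit or a monochromatic cut. They deduced that every rainbow circuit-free coloring of deficiency zero is standard, and that this property characterizes binary matroids. Their proof uses a theorem of Lucas~\cite{lucas} on rank-preserving weak maps, which is not available when $t>0$. Later work has studied short rainbow circuits in regular matroids~\cite{mcguinness} and rainbow triangles in binary projective geometries~\cite{chun}. We are not aware of an earlier extension of the theorem of~\cite{bs} to positive deficiency.

A matroid is \textbf{$\kappa$-coverable} if its ground set is the union of $\kappa$ independent sets. B\'erczi, Schwarcz and Yamaguchi~\cite{bsy} conjectured that such a matroid has a rainbow circuit-free coloring with classes of size at most $2\kappa$. It was shown in~\cite{bs} that no bound on the class sizes holds for $\kappa=2$ if the deficiency has to be zero. The conjecture itself was refuted by Abdolazimi et al.~\cite{akko} and by Leichter et al.~\cite{lmp}. In~\cite{akko}, the covering number is about $2^r/r$ and some class must have size $\Omega(\kappa r)$, which leaves room for a bound depending only on $\kappa$.

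\paragraph{\it Our results}

Our main result is the following alternative theorem. The case $t=0$ is the theorem of B\'erczi and Schwarcz.

\begin{restatable}{thm}{thmcut}\label{thm:cut}
There is a function $f$ with $f(0)=1$ such that the following hold for every integer $t\ge0$ and every $n$-element binary matroid $M$ of rank $r$.
\begin{enumerate}
\item If $M$ is colored with exactly $r-t$ colors, then it has a rainbow circuit or a cut with at most $f(t)$ colors.
\item If $M$ is colored with exactly $n-r-t$ colors, then it has a rainbow cut or a circuit with at most $f(t)$ colors.
\end{enumerate}
\end{restatable}

We derive it from a structure theorem, which says that a coloring of bounded deficiency is almost standard.

\begin{restatable}{thm}{thmorder}\label{thm:order}
There is a function $w$ with $w(0)=0$ such that the classes of every rainbow circuit-free coloring of deficiency $t$ of a binary matroid $M$ have an ordering $S_1,\dots,S_k$ with
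\[
r_M(S_1\cups S_j)\le j+w(t)\qquad\text{for }j=1,\dots,k.
\]
\end{restatable}

For the ranks of the individual classes we obtain the exact answer.

\begin{restatable}{thm}{thmranks}\label{thm:ranks}
Let $1\le k\le r$ and $t=r-k$, and let $\rho_1\le\dots\le\rho_k$ be positive integers. There is a binary matroid $M$ of rank $r$ with a rainbow circuit-free coloring $S_1,\dots,S_k$ satisfying $r_M(S_j)\ge\rho_j$ for all $j$ if and only if
\[
\rho_j\le\min\{r,\,2t+j\}\qquad\text{for }j=1,\dots,k.
\]
\end{restatable}

In particular, any $\lceil r/2\rceil+1$ disjoint bases of a binary matroid, colored with different colors, contain a rainbow circuit, while $\lceil r/2\rceil$ bases need not.

The extremal example for Theorem~\ref{thm:ranks} shows that $f(t)\ge t+1$ and $w(t)\ge 2t$. Our upper bounds on $f$ and $w$ come from Ramsey's theorem and are far larger. We conjecture that $f(t)=t+1$ is the right value, but we have not been able to prove this (see Section~\ref{sec:cuts}).

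The first three theorems are specific to the binary field.

\begin{restatable}{thm}{thmfields}\label{thm:fields}
Let $F$ be a field with at least three elements and let $g$ be a positive integer. There is an $F$-representable matroid with a rainbow circuit-free coloring of deficiency zero in which every class has rank greater than $g$, and there is one in which every cut has more than $g$ colors.
\end{restatable}

Finally, we remove the assumption on the deficiency from the result of~\cite{bs} on $2$-coverable matroids. Consequently, the conjecture of~\cite{bsy} remains false if $2\kappa$ is replaced by any function of $\kappa$.

\begin{restatable}{thm}{thmcover}\label{thm:cover}
For every $\varepsilon>0$ there are arbitrarily large $2$-coverable binary matroids in which every rainbow circuit-free coloring has a class of size at least $n^{1-\varepsilon}$, where $n$ is the number of elements.
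\end{restatable}

\section{Preliminaries}\label{sec:prelim}

\paragraph{\it General notation}

We write $[k]=\{1,\dots,k\}$, and we use $X-Y$ for set difference and $X+y$ for $X\cup\{y\}$. Given sets $Z_i$, we put $Z_J=\bigcup_{i\in J}Z_i$. For a matrix $H$, the submatrix with row set $A$ and column set $B$ is $H[A,B]$, and $H[A]=H[A,A]$. We use Ramsey's theorem in the following form: if the $p$-subsets of a set are colored with a fixed number of colors and the set is large enough, then it has a subset of any prescribed size all of whose $p$-subsets have the same color.

\paragraph{\it Matroids}

The rank function of $M$ is $r_M$. A \textbf{cut} (or cocircuit) is the complement of a hyperplane, and the cuts of $M$ are the circuits of its dual. The dual of a binary matroid is binary. We regard a binary matroid of rank $r$ as a spanning family of vectors in $\F_2^r$. A coloring is then rainbow circuit-free if and only if no non-empty rainbow set sums to zero.

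We need two classical results. The first is the defect form of Rado's theorem~\cite{rado,perfect}, and the second is from~\cite{edmonds}.

\begin{thm}[Rado, Perfect]\label{thm:rado}
Let $Z_1,\dots,Z_p$ be non-empty finite sets of vectors. The maximum rank of $z_1,\dots,z_p$ over all choices $z_i\in Z_i$ is $\min\{\rk Z_J+p-|J|:\ J\subseteq[p]\}$.
\end{thm}

\begin{thm}[Edmonds]\label{thm:edmonds}
A matroid $M$ is $\kappa$-coverable if and only if $|X|\le\kappa\cdot r_M(X)$ for every subset $X$ of its ground set.
\end{thm}

\paragraph{\it Valuations}

Let $\Xi$ be a finite set of variables and $K=\F_2(\Xi)$. Order $\mathbb{Z}^\Xi$ lexicographically. For a non-zero polynomial $p$, let $v(p)$ be the smallest exponent vector of a monomial of $p$, and put $v(p/q)=v(p)-v(q)$. Then $v(xy)=v(x)+v(y)$. For a subfield $F\subseteq K$, let $\Gamma(F)\subseteq\mathbb{Q}^\Xi$ be the span of the values of its non-zero elements. We use two standard facts.
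\begin{enumerate}[(V1)]
\item If three non-zero elements of $K$ sum to zero, then two of their values are equal and the third is strictly larger.
\item If $F_1\subseteq K$ is generated over $F_0$ by $e$ elements, then $\dim\Gamma(F_1)\le\dim\Gamma(F_0)+e$.
\end{enumerate}
To see (V1), clear denominators. The smallest monomial that occurs must occur in exactly two of the three polynomials, since the coefficients lie in $\F_2$. For (V2), suppose that some elements have linearly independent values modulo $\Gamma(F_0)$. Then the terms of any polynomial in them over $F_0$ have distinct values, so the elements are algebraically independent over $F_0$.

\section{Rainbow circuit-free colorings}\label{sec:main}

Throughout this section, $S_1,\dots,S_k\subseteq\F_2^r$ are the classes of a rainbow circuit-free coloring of a binary matroid $M$ of rank $r=k+t$. Repeated vectors within a class play no role.

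\subsection{Affine transversals}\label{sec:affine}

Let $F$ be a field of characteristic two. An \textbf{affine transversal} over $F$ is a sequence $y_1,\dots,y_k\in F^r$ such that each $y_i$ lies in the affine hull of $S_i$ over $F$. An affine transversal need not be independent, but it cannot be very dependent. The proof uses the nilpotency of the augmentation ideal of a group algebra, a method that goes back to Olson's work on zero-sum sequences~\cite{olson}.

\begin{lem}\label{lem:affine}
Every affine transversal has rank at least $k-t$.
\end{lem}
\begin{proof}
Consider the group algebra over $F$ of the additive group $\F_2^r$, with basis $[x]$ for $x\in\F_2^r$. Put $\langle x\rangle=[x]+[0]$, and let $\mathcal I$ be the ideal of elements with coefficient sum zero. It is spanned by the elements $\langle x\rangle$. As the characteristic is two, $z^2=0$ for every $z\in\mathcal I$. The identity
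\[
\langle x+x'\rangle=\langle x\rangle+\langle x'\rangle+\langle x\rangle\langle x'\rangle
\]
has two consequences. First, $\mathcal I$ is generated by $r$ elements, so $\mathcal I^{r+1}=0$. Second, $x\mapsto\langle x\rangle$ extends to an $F$-linear map $F^r\to\mathcal I/\mathcal I^2$.

Write $y_i=\sum_{x\in S_i}c_xx$ with $\sum_{x\in S_i}c_x=1$, and let
\[
z_i=\sum_{x\in S_i}c_x\langle x\rangle=[0]+\sum_{x\in S_i}c_x[x].
\]
Only the empty rainbow set sums to zero, so the coefficient of $[0]$ in $z_1\cdots z_k$ is $1$. In particular, this product is non-zero.

We may assume that $y_1,\dots,y_\rho$ is a basis of the span of the transversal. For $i>\rho$, the element $z_i$ is a linear combination of $z_1,\dots,z_\rho$ plus some $u_i\in\mathcal I^2$. Since $z_1^2=\dots=z_\rho^2=0$, we get
\[
z_1\cdots z_k=z_1\cdots z_\rho\,u_{\rho+1}\cdots u_k\in\mathcal I^{2k-\rho}.
\]
Hence $2k-\rho\le r$, that is, $\rho\ge k-t$.
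\end{proof}

\subsection{Ranks of the color classes}\label{sec:ranks}

\thmranks*
\begin{proof}
Clearly $\rho_j\le r$ is necessary. Suppose that $\rho_j>p:=2t+j$ for some $j$, and let $F$ be the algebraic closure of $\F_2$. For $i\ge j$, the affine hull of $S_i$ has dimension at least $p$. A generic linear subspace $U\subseteq F^r$ of codimension $p$ therefore meets all these affine hulls. Choosing $y_i\in U$ for $i\ge j$, we get an affine transversal of rank at most $(j-1)+(r-p)=k-t-1$. This contradicts Lemma~\ref{lem:affine}.

For the converse, let $d=\min\{k,t\}$. Give $k-d$ unit vectors $a_1,\dots,a_{k-d}$ of $\F_2^r$ real weights $1<\omega(a_1)<\dots<\omega(a_{k-d})<2$, and give the other $t+d\ge2d$ unit vectors weight $1$. Define the weight $\omega(x)$ of any vector as the total weight of its support, so that $\omega(x+x')\le\omega(x)+\omega(x')$. Let $a_{k-d+1},\dots,a_k$ be the sums of $d$ disjoint pairs of unit vectors of weight $1$. Put
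\[
S_j=\{a_j\}\cup\{a_j+b:\ b\text{ is a unit vector with }\omega(b)<\omega(a_j)\}.
\]
If a rainbow set with color set $J\ne\emptyset$ sums to zero, then $\sum_{j\in J}a_j=\sum_{j\in J}b_j$ for some vectors $b_j$ with $\omega(b_j)<\omega(a_j)$. The $a_j$ have disjoint supports, so the left side has larger weight than the right side, a contradiction. Thus the coloring is rainbow circuit-free.

For $j>k-d$, the class $S_j$ has rank $r$. If $j\le k-d$, then $d=t$ and $S_j$ has rank $2t+j$. Hence the matroid has rank $r$, and $r_M(S_j)\ge\min\{r,2t+j\}$ for every $j$.
\end{proof}

\subsection{A generic matrix}\label{sec:matrix}

We turn to Theorem~\ref{thm:order}. The coloring will be encoded by a square matrix $G$, and the goal is to show that $G$ is strictly triangular up to bounded rank. The overall plan is modeled on the theorem of Reed, Robertson, Seymour and Thomas~\cite{rrst} on packing directed circuits: otherwise, we find either many well separated non-triangular parts or a large linked set. Each outcome is then shown to contradict Lemma~\ref{lem:affine}.

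Put $s=2t$. Pick one element from each class. These elements are independent, so some linear map $\pi\colon\F_2^r\to\F_2^k$ sends them to a basis $a_1,\dots,a_k$. Let $T_i=\pi(S_i)$. For every $J\subseteq[k]$,
\begin{equation}\label{eq:project}
|J|\le\rk T_J\qquad\text{and}\qquad r_M(S_J)\le\rk T_J+t.
\end{equation}
Take two generic points in the affine hull of each $T_i$:
\[
y_i=a_i+\sum_{x\in T_i-\{a_i\}}\xi_{i,x}(x+a_i),\qquad
y'_i=a_i+\sum_{x\in T_i-\{a_i\}}\xi'_{i,x}(x+a_i).
\]
Here the $\xi_{i,x}$ and $\xi'_{i,x}$ are distinct variables. Let $\Xi$ be the set of them, and let $K=\F_2(\Xi)$. If $\Xi$ is empty, then all $T_i$ are singletons and Theorem~\ref{thm:order} holds by~\eqref{eq:project} for any $w(t)\ge t$. So we assume that $K$ is infinite.

Let $Y$ and $Y'$ be the $k\times k$ matrices with columns $y_i$ and $y'_i$. The polynomial $P=\det Y$ has constant term $1$, so we can define
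\[
G=I+Y^{-1}Y'.
\]
For $X\subseteq[k]$, write $\overline X=[k]-X$.

\begin{lem}\label{lem:G}
The matrix $G$ has the following properties.
\begin{enumerate}[(i)]
\item For every $R\subseteq[k]$ and every diagonal matrix $\Theta$ over $K$, the nullity of $I+G[R]\Theta$ is at most $s$.
\item If $A,B\subseteq[k]$ are disjoint and $|A|=|B|$, then $P\cdot\det G[A,B]$ is a polynomial of degree at most one in each variable.
\item If $A,B\subseteq[k]$ are disjoint, then
\[
\rk G[A,B]=\min_{A\subseteq X\subseteq[k]}\bigl(\rk T_{\overline X}-|\overline X|+|B\cap X|\bigr)
\ \ge\min_{A\subseteq X\subseteq[k]}\bigl(\rk G[X,\overline X]+|B\cap X|\bigr).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) Extending $\Theta$ by zeros does not change the nullity, so let $R=[k]$. The columns of $Y(I+G\Theta)$ are $(1+\theta_i)y_i+\theta_iy'_i$. They form the image under $\pi$ of an affine transversal. By Lemma~\ref{lem:affine}, their rank is at least $k-2t$.

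(ii) This product is the determinant of the vectors $y_i$ $(i\notin A)$ and $y'_b$ $(b\in B)$. Each variable occurs in at most one of these vectors, and it does so linearly.

(iii) The vectors $y_i$ $(i\notin A)$ and $y'_b$ $(b\in B)$ have rank $k-|A|+\rk G[A,B]$. Apply Theorem~\ref{thm:rado} to the family consisting of $T_i$ for $i\notin A$ and a second copy of $T_b$ for $b\in B$. The minimum in that theorem is clearly an upper bound on the rank of our vectors. It is also a lower bound, because every choice of representatives is a specialization of them. The minimum is attained by a subfamily that consists of all copies of $T_i$, $i\in\overline X$, for some $X\supseteq A$. This gives the equality. Applying it to the pair $X,\overline X$ shows that $\rk G[X,\overline X]\le\rk T_{\overline X}-|\overline X|$, and the inequality follows.
\end{proof}

Let $H$ be a matrix whose rows and columns are indexed by the same set. Define $\nu(H)$ as the least $d$ such that, for some ordering of the indices, $H$ is the sum of a strictly upper triangular matrix and a matrix of rank at most $d$. This parameter does not increase when passing to a principal submatrix, and $\nu(H+E)\ge\nu(H)-\rk E$. For disjoint index sets $J$ and $J'$, placing $J'$ before $J$ shows that
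\begin{equation}\label{eq:nu}
\nu(H[J\cup J'])\le\nu(H[J])+\nu(H[J'])+\rk H[J,J'].
\end{equation}
We abbreviate $\nu(G[J])$ to $\nu(J)$.

\subsection{Constructing kernel vectors}\label{sec:kernel}

A row vector $u$ is \textbf{admissible} for $H$ if $u\neq0$ and $(uH)_j\ne0$ whenever $u_j\ne0$. In this case $u(I+H\Theta)=0$ for a suitable diagonal matrix $\Theta$.

\begin{lem}\label{lem:admissible}
Let $H$ be a $J\times J$ matrix over $K$, and let $U\subseteq K^J$ be a subspace of codimension $d$. If $\nu(H)>3d$, then $U$ contains a vector that is admissible for $H$.
\end{lem}
\begin{proof}
Suppose not. Then for every non-zero subspace $U'\subseteq U$ there is an index $j$ such that $u\mapsto(uH)_j$ vanishes on $U'$ but $u\mapsto u_j$ does not. Indeed, otherwise a vector avoiding finitely many proper subspaces of $U'$ would be admissible.

Let $p=\dim U$ and $U_1=U$. For $l=1,\dots,p$, let $j_l$ be such an index for $U_l$, choose $u^l\in U_l$ with $u^l_{j_l}=1$, and put $U_{l+1}=\{u\in U_l:\ u_{j_l}=0\}$. Let $D=\{j_1,\dots,j_p\}$, ordered in this way, and let $\Lambda$ be the matrix with rows $u^1,\dots,u^p$. Its submatrix $\Lambda_D$ on the columns $D$ is upper triangular with unit diagonal. Moreover,
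\[
\Lambda H[J,D]=\Lambda_DH[D]+\Lambda_{J-D}H[J-D,D]
\]
is strictly upper triangular. Multiplying by $\Lambda_D^{-1}$ and using $|J-D|=d$, we get $\nu(H[D])\le d$. Now~\eqref{eq:nu} gives $\nu(H)\le3d$, a contradiction.
\end{proof}

Call a set $R\subseteq[k]$ \textbf{free} if, for all distinct $a,b\in R$, the entry $G_{ab}$ does not lie in the field generated by the entries of $G[R]$ in the positions other than $(a,b)$ and $(b,a)$. Given disjoint sets $J_1,\dots,J_{s+1}$, we write $J_{<i}$, $J_{\le i}$ and $J_{>i}$ for the corresponding unions.

\begin{lem}\label{lem:kernel}
\begin{enumerate}[(a)]
\item For $h\geq0$, there are no disjoint sets $J_1,\dots,J_{s+1}\subseteq[k]$ such that $\rk G[J_{\le i},J_{>i}]\le h$ and $\nu(J_i)>4h+3s$ for every $i$.
\item There is no free set of size $(s+2)(2^{s+1}-1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that one of the statements fails. In case (a), let $R=J_1\cups J_{s+1}$. In case (b), partition the free set $R$ into sets $J_i$ of size $(s+2)2^{s+1-i}$, so that $|J_i|=|J_{>i}|+s+2$. In both cases put $h_i=\rk G[J_{\le i},J_{>i}]$ and $h_0=0$.

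For $i=1,\dots,s+1$ in turn, we construct numbers $\theta_j\in K$ $(j\in J_i)$ and a row vector $\varphi^i\in K^R$ that is zero on $J_{>i}$, is non-zero on $J_i$, and satisfies
\begin{align}
\varphi^i_j+\theta_j(\varphi^iG[R])_j&=0\qquad\text{for }j\in J_{\le i},\label{eq:old}\\
(\varphi^iG[R])_j&=0\qquad\text{for }j\in J_{>i}.\label{eq:new}
\end{align}
At the end, the $s+1$ vectors $\varphi^i$ are independent and lie in the left kernel of $I+G[R]\Theta$, where $\Theta=\operatorname{diag}(\theta_j)$. This contradicts Lemma~\ref{lem:G}(i).

Consider step $i$, and let $\Theta'$ be the diagonal matrix of the numbers chosen so far. Write $\varphi^i$ as $u'$ on $J_{<i}$ and $u$ on $J_i$. The equations~\eqref{eq:old} for $j\in J_{<i}$ say that
\[
u'\,(I+G[J_{<i}]\Theta')=u\,G[J_i,J_{<i}]\Theta'.
\]
By Lemma~\ref{lem:G}(i), this can be solved for all $u$ in a subspace of codimension at most $s$, and we can take $u'=uL$ for a fixed matrix $L$. The equations~\eqref{eq:new} impose at most $h_i$ further linear conditions on $u$. We are left with a subspace $U\subseteq K^{J_i}$ of codimension at most $s+h_i$. For $u\in U$, the restriction of $\varphi^iG[R]$ to $J_i$ is $uH$, where
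\[
H=G[J_i]+L\,G[J_{<i},J_i].
\]
It suffices to find $u\in U$ that is admissible for $H$. We then put $\theta_j=u_j/(uH)_j$ if $u_j\ne0$, and $\theta_j=0$ otherwise.

In case (a) we have $\nu(H)\ge\nu(J_i)-h_{i-1}>3(s+h)$, so Lemma~\ref{lem:admissible} provides $u$.

In case (b), let $K_i$ be the field generated by the entries of $G[J_{\le i},R]$ in the positions outside $J_i\times J_i$. We maintain that the entries of $\Theta'$ lie in $K_i$. Then $L$ and $U$ can be defined over $K_i$. Since $h_i\le|J_{>i}|$, we have $\dim U\ge2$. So $U$ contains a vector $u$ over $K_i$ with at least two non-zero coordinates. Given $j\in J_i$, choose $a\in J_i-\{j\}$ with $u_a\ne0$. If $(uH)_j=0$, then $G_{aj}$ lies in the field generated by $K_i$ and the entries $G_{a'j}$ with $a'\in J_i-\{a\}$. This is impossible, as $R$ is free. Hence $u$ is admissible. The new numbers $\theta_j$ lie in the field generated by the entries of $G[J_{\le i},R]$, so they lie in $K_{i+1}$ when $i\le s$.
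\end{proof}

\subsection{Linked sets}\label{sec:linked}

A set $R\subseteq[k]$ is \textbf{linked} if $\det G[A,B]\ne0$ for all disjoint $A,B\subseteq R$ of equal size. We show that a large linked set contains a large free set. The idea is that otherwise the minors of $G$ depend on too few parameters. The argument uses the finiteness of $\F_2$ through (V1), which is the familiar four-point condition for trees in tropical geometry~\cite{ss}.

\begin{lem}\label{lem:ramsey}
For every $\ell\ge2$ there is an integer $N$, depending only on $\ell$, such that every linked set of size $N$ contains a free set of size $\ell$.
\end{lem}
\begin{proof}
Put $m=3^{4\ell}+1$ and $D=(\ell+3m)^2$. Suppose that a sufficiently large linked set has no free $\ell$-subset. Order its elements as integers, and color each $\ell$-subset by the positions, in this order, of a pair $(a,b)$ witnessing that it is not free. By Ramsey's theorem, we find disjoint subsets $Q$, $A$ and $B$, where $|Q|=\ell-2$, $|A|=m$ and $B$ is as large as we wish, such that
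\begin{equation}\label{eq:local}
G_{ab}\text{ lies in the field generated by the entries of }G[Q+a]\text{ and }G[Q+b]
\end{equation}
for all $a\in A$ and $b\in B$.

For an $m$-subset $U\subseteq B$, let $\lambda(U)=v(\det G[A,U])$. For an $(m-2)$-subset $W\subseteq B$ and elements $a<b<c<d$ of $B-W$, write $\lambda_{ab}=\lambda(W+a+b)$ and so on, and put
\[
\sigma_1=\lambda_{ab}+\lambda_{cd},\qquad
\sigma_2=\lambda_{ac}+\lambda_{bd},\qquad
\sigma_3=\lambda_{ad}+\lambda_{bc}.
\]
By the three-term Grassmann--Pl\"ucker relation and (V1), two of these are equal and the third is strictly larger. Color each $(m+2)$-subset of $B$ by recording, for every $i\in[m-1]$, which of the three is largest when $a,b,c,d$ are its elements in positions $i,\dots,i+3$ and $W$ consists of the other elements. Ramsey's theorem gives a homogeneous subset
\[
p_1<\dots<p_{m-1}<C<q_1<\dots<q_{m-1},
\]
where the middle part $C$ has more than $2^{mD}$ elements.

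Fix $i\in[m-1]$ and let $W=\{p_1,\dots,p_{i-1},q_{i+1},\dots,q_{m-1}\}$. The same $\sigma_e$ is largest for all quadruples in $C+p_i+q_i$. We claim that $e=1$. Denote five elements of $C$ by $1<\dots<5$.
\begin{itemize}
\item If $e=3$, then $\sigma_1=\sigma_2$ for the quadruples $1345$ and $2345$. This gives $\lambda_{13}-\lambda_{14}=\lambda_{23}-\lambda_{24}$, so $\sigma_2=\sigma_3$ for $1234$, a contradiction.
\item If $e=2$, then $\sigma_1=\sigma_3$ for $1345$ and $2345$. This gives $\lambda_{13}-\lambda_{15}=\lambda_{23}-\lambda_{25}$, so $\sigma_2=\sigma_3$ for $1235$, a contradiction.
\end{itemize}
For $i=0,\dots,m-1$ and $b<c$ in $C$, put
\[
U_i=\{p_1,\dots,p_i,q_{i+1},\dots,q_{m-1}\},\qquad g_i(b,c)=\lambda(U_i+b)-\lambda(U_i+c).
\]
The difference $g_i(b,c)-g_{i-1}(b,c)$ equals $\sigma_1-\sigma_2$ for the quadruple $p_i<b<c<q_i$, so it is positive. Thus the $m$ vectors $g_i(b,c)$ are distinct. By Lemma~\ref{lem:G}(ii), we have $v(P)+\lambda(U)\in\{0,1\}^\Xi$ for every $m$-subset $U\subseteq B$. Hence the entries of $g_i(b,c)$ lie in $\{0,\pm1\}$.

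Let $F_0$ be the field generated by the entries of the principal submatrix of $G$ on $Q\cup A\cup U_0\cup U_{m-1}$. By (V2), $\dim\Gamma(F_0)\le D$. So there is a set $\Xi_0\subseteq\Xi$ of at most $D$ coordinates on which no non-zero vector of $\Gamma(F_0)$ vanishes identically. As $b$ ranges over $C$, the restrictions of the $m$ vectors $\lambda(U_i+b)$ to $\Xi_0$ form at most $2^{mD}$ different sequences. Hence there are $b<c$ in $C$ such that every $g_i(b,c)$ vanishes on $\Xi_0$.

Let $F_1$ be generated over $F_0$ by the entries of $G[Q+b]$ and $G[Q+c]$. At most $4\ell$ of these are new. By~\eqref{eq:local}, $F_1$ contains all entries of $G[A,U_i+b]$ and $G[A,U_i+c]$, so $g_i(b,c)\in\Gamma(F_1)$ for every $i$. The vectors of $\Gamma(F_1)$ that vanish on $\Xi_0$ form a subspace meeting $\Gamma(F_0)$ only in zero. By (V2), this subspace has dimension at most $4\ell$. It therefore contains at most $3^{4\ell}<m$ vectors with entries in $\{0,\pm1\}$, a contradiction.
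\end{proof}

By Lemmas~\ref{lem:kernel}(b) and~\ref{lem:ramsey}, there is a positive integer $N$, depending only on $t$, such that no linked set has size $N$. We fix this $N$. The next proof is an uncrossing argument of the kind used for tangles~\cite{rs}.

\begin{lem}\label{lem:split}
Let $c\ge1$, and let $J\subseteq[k]$ satisfy $\nu(J)>3c+4N$. Then there is $Z\subseteq J$ with $\rk G[Z,J-Z]\le2N$, $\nu(Z)>c$ and $\nu(J-Z)>c$.
\end{lem}
\begin{proof}
For $Z\subseteq J$, put $\beta(Z)=\rk G[Z,J-Z]$. This function is submodular, since $\beta(Z)+|J-Z|$ is the rank of the columns of $I$ and $G[J]$ indexed by $J-Z$. Call a set $Z$ with $\beta(Z)\le2N$ \textbf{light} if $\nu(Z)\le c$, and \textbf{heavy} if $\nu(J-Z)\le c$. Suppose that the lemma fails, so that every $Z$ with $\beta(Z)\le2N$ is light or heavy.

By~\eqref{eq:nu}, the union of two light sets has $\nu\le2c+2N$, and so does the complement in $J$ of the intersection of two heavy sets. Using~\eqref{eq:nu} again and $\nu(J)>3c+4N$, we obtain:
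\begin{quote}
$(*)$ The union of two light sets contains no heavy set, and the intersection of two heavy sets is contained in no light set.
\end{quote}
In particular, if $Z$ and $Z'$ are both light (or both heavy) and $\beta(Z\cup Z'),\beta(Z\cap Z')\le2N$, then $Z\cup Z'$ and $Z\cap Z'$ are both light (or both heavy).

Call $R\subseteq J$ \textbf{good} if $|R\cap Z|\le\beta(Z)$ for every light $Z$ and $|R-Z|\le\beta(Z)$ for every heavy $Z$. The empty set is good. We show that a good set $R$ with $|R|<N$ can be enlarged. Call a light or heavy set \textbf{tight} if its inequality holds with equality. If $Z$ and $Z'$ are tight light sets, then
\[
\beta(Z\cup Z')+\beta(Z\cap Z')\le|R\cap(Z\cup Z')|+|R\cap Z\cap Z'|\le2N.
\]
So $Z\cup Z'$ and $Z\cap Z'$ are light, and therefore tight. In the same way, the intersection of two tight heavy sets is tight and heavy. As $\emptyset$ is tight and light and $J$ is tight and heavy, there are a largest tight light set $Z_1$ and a smallest tight heavy set $Z_2$. Every singleton in $R$ is light and tight, so $R\subseteq Z_1$. By $(*)$, there is an element $i\in Z_2-Z_1$. It lies in no tight light set and in every tight heavy set, so $R+i$ is a larger good set.

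Hence there is a good set $R$ of size $N$. It satisfies $\beta(Z)\ge\min\{|R\cap Z|,|R-Z|\}$ for every $Z\subseteq J$. Let $A,B\subseteq R$ be disjoint sets of equal size. For $A\subseteq X\subseteq[k]$,
\[
\rk G[X,\overline X]+|B\cap X|\ge\beta(X\cap J)+|B\cap X|\ge\min\{|A|,|B-X|\}+|B\cap X|\ge|A|.
\]
By Lemma~\ref{lem:G}(iii), $G[A,B]$ is non-singular. Thus $R$ is linked, contrary to the choice of $N$.
\end{proof}

\subsection{Almost standard colorings}\label{sec:almost}

\thmorder*
\begin{proof}
Put $h=2Ns$, $c_0=4h+3s$ and $c_{i+1}=3c_i+4N$, and let $c=c_s$. This number depends only on $t$, and it is zero for $t=0$.

We claim that $\nu([k])\le c$. Otherwise, apply Lemma~\ref{lem:split} $s$ times, with the parameters $c_{s-1},\dots,c_0$, each time setting $Z$ aside and continuing with $J-Z$. We obtain a partition $J_1,\dots,J_{s+1}$ of $[k]$ with $\nu(J_i)>c_0$ and $\rk G[J_i,J_{>i}]\le2N$ for every $i$. Then $\rk G[J_{\le i},J_{>i}]\le h$ for every $i$, contradicting Lemma~\ref{lem:kernel}(a).

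We may therefore number the colors so that $\rk G[\overline{[j]},[j]]\le c$ for every $j$. Let $V_j\subseteq K^k$ be the span of the vectors $y_i$ and $y'_i$ with $i\le j$. Then
\[
\dim V_j=j+\rk G[\overline{[j]},[j]]\le j+c.
\]
By Lemma~\ref{lem:G}(iii), there is $J\subseteq[j]$ with $\dim V_j=\rk T_J+2(j-|J|)$. Since $\rk T_J\ge|J|$, we get $|J|\ge j-c$. Furthermore, the vectors $y_i,y'_i$ with $i\in J$ have rank at least $\dim V_j-2(j-|J|)=\rk T_J$, and they lie in the span of $T_J$. So they span $T_J$, and $T_J\subseteq V_j$.

Thus the sets $C_j=\{i\in[k]:\ T_i\subseteq V_j\}$ form a chain with $|C_j|\ge j-c$ and $C_k=[k]$. Order the colors again, so that every $C_j$ is an initial segment. The first $j$ colors now belong to $C_{\min\{j+c,k\}}$, so the union of their sets $T_i$ has rank at most $j+2c$. By~\eqref{eq:project}, the theorem holds with $w(t)=2c+t$.
\end{proof}

\thmcut*
\begin{proof}
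The second statement is the first one applied to the dual matroid. For the first, put $f(t)=w(t)-t+1$, where $w(t)=2c+t$ is as above. Suppose that there is no rainbow circuit. If $k\le f(t)$, then any cut will do. Otherwise, order the classes as in Theorem~\ref{thm:order} and let $j=k-f(t)$. The set $S_1\cups S_j$ has rank at most $j+w(t)=r-1$, so it lies in a hyperplane. The complement of this hyperplane is a cut with at most $f(t)$ colors.
\end{proof}

\section{Consequences and limitations}\label{sec:consequences}

\subsection{The number of colors in a cut}\label{sec:cuts}

Theorem~\ref{thm:ranks} and its proof give the following sharp statements.

\begin{cor}\label{cor:sharp}
\begin{enumerate}[(i)]
\item There is a binary matroid of rank $r$ with a rainbow circuit-free coloring with $k$ spanning classes if and only if $k\le\lceil r/2\rceil$.
\item For all $k>t\ge0$ there is a binary matroid with a rainbow circuit-free coloring with $k$ colors and deficiency $t$ in which every cut has at least $t+1$ colors and every class has rank at least $2t+1$.
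\item If a rainbow circuit-free coloring of a binary matroid has deficiency $t$ and at most $t+2$ colors, then some cut has at most $t+1$ colors.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), apply Theorem~\ref{thm:ranks} with $\rho_1=\dots=\rho_k=r$. The condition becomes $r\le2(r-k)+1$. For (ii), take $\rho_j=\min\{r,2t+j\}$. The last $t+1$ classes are spanning, so they meet every cut. In (iii) we may assume that $k=t+2$, so that $r=2t+2$. Some class has rank at most $2t+1$, and hence it avoids a cut.
\end{proof}

Thus $f(t)\ge t+1$ and $w(t)\ge2t$. We believe that the first of these bounds is exact.

\begin{conj}\label{conj:sharp}
A binary matroid of rank $r$ colored with exactly $r-t$ colors has a rainbow circuit or a cut with at most $t+1$ colors.
\end{conj}

The conjecture holds for $t=0$, and for $r\le2t+2$ by Corollary~\ref{cor:sharp}(iii). We leave it open in general, even for $t=1$.

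\subsection{Other fields}\label{sec:fields}

The examples come from digraphs with large out-degrees and no even directed cycles. Their existence is due to Thomassen~\cite{thomassen}, and we use the tree version of his construction from~\cite{devos}.

\thmfields*
\begin{proof}
Take a complete $g$-ary tree of depth $g$, directed away from the root, and add a back arc from every leaf to each of its $g$ proper ancestors. Every vertex has out-degree $g$. Every directed cycle contains exactly one back arc. Indeed, if it contained several, then the head of each would be a proper ancestor of the head of the preceding one, all the way around the cycle.

Fix $\alpha\in F-\{0,1\}$. Let $\alpha_{xy}=\alpha$ for back arcs $xy$ and $\alpha_{xy}=1$ for tree arcs. With a unit vector $e_x$ for each vertex $x$, define
\[
S_x=\{e_x\}\cup\{e_x-\alpha_{xy}e_y:\ xy\text{ is an arc}\}.
\]
Choosing one element from each class selects a subgraph with out-degrees at most one. The determinant of the chosen vectors is $(1-\alpha)^p\ne0$, where $p$ is the number of directed cycles in this subgraph. So the coloring is rainbow circuit-free and has deficiency zero, and every class has rank $g+1$.

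For the second example, reverse all arcs, keeping their weights, and repeat the construction. Now every vertex has in-degree $g$. A cut is the set of elements on which some non-zero linear functional $\psi$ does not vanish. Choose $y$ with $\psi(e_y)\ne0$. The vector $e_y$ is spanned by $S_y$, and also by $S_x$ for each of the $g$ in-neighbors $x$ of $y$. Hence the cut meets these $g+1$ classes.
\end{proof}

\subsection{Covering number and reduction}\label{sec:cover}

We need a $2$-coverable matroid with very many dependent sets, any two of which share at most one element. The lines of an affine space have this intersection property. The rank estimate below is that of Guo, Kopparty and Sudan~\cite{gks} for lifted codes, and we include its short proof.

\thmcover*
\begin{proof}
Let $m\ge2$ be a power of two with $2/m\le\varepsilon$, and let $q=m^h$ for a large integer $h$. Put $S=\F_q^m$ and $n=q^m$. Let $L\subseteq\F_2^S$ be the span of the characteristic vectors of the affine lines in $S$. Let $M$ be the matroid on $S$ represented by the images of the unit vectors in $\F_2^S/L$. Every line is dependent in $M$.

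The rank $r$ of $M$ is the dimension over $\F_q$ of the space $\mathcal F$ of functions $S\to\F_q$ that sum to zero on every line. The $n$ monomials $x_1^{d_1}\cdots x_m^{d_m}$ with $0\le d_i<q$ are linearly independent functions. Write each $d_i$ with $h$ digits in base $m$. If all leading digits are zero, then the monomial has total degree at most $q-m<q-1$, and so it belongs to $\mathcal F$. Taking $m$th powers preserves $\mathcal F$ and shifts the digits of all exponents cyclically. Hence $\mathcal F$ contains every monomial whose exponents have a zero digit in a common position. This gives
\[
r\ge\bigl(1-(1-m^{-m})^h\bigr)\,n\ge n/2
\]
for large $h$.

The translations of $S$ are automorphisms of $M$. A random translate of a fixed basis meets a given set $X$ in $|X|r/n\ge|X|/2$ elements on average, so $r_M(X)\ge|X|/2$. By Theorem~\ref{thm:edmonds}, $M$ is $2$-coverable.

Consider a rainbow circuit-free coloring of $M$ with classes of size at most $g$. Every line contains a monochromatic pair, and different lines contain different pairs. Therefore
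\[
\frac{n(g-1)}{2}\ge\frac{n(n-1)}{q(q-1)},
\]
and so $g\ge n/q^2=n^{1-2/m}\ge n^{1-\varepsilon}$.
\end{proof}

\end{document}
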